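\documentclass{article}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newenvironment{definition}{\begin{defin}\rm}{\end{defin}}
\newcommand\proof{\noindent{\bf Proof}\quad}
\newcommand\qed{\hfill$\blacksquare$}

\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\gera{{\mathfrak a}}
\newcommand\gerp{{\mathfrak p}}

\title{Divisibility of class numbers: counting with a single prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

By a theorem of Nagell~\cite{Na22}, every positive integer~$\ell$ divides
the class numbers of infinitely many imaginary quadratic fields. The same
holds for real quadratic fields (Yamamoto~\cite{Ya70},
Weinberger~\cite{We73}), and for fields of any given degree ${n>1}$
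(Azuhata and Ichimura~\cite{AI84}, Nakano~\cite{Na85}).

One may then ask how many such fields have discriminant at most~$X$ in
absolute value. Murty~\cite{Mu99} obtained lower bounds in the quadratic
case. For ${n\ge3}$, Bilu and Luca \cite[Theorem~1.1]{BL05} found at least
${c(n,\ell)X^\mu}$ fields for all large~$X$, where
${\mu=\frac1{2(n-1)\ell}}$. Their proof combines a quantitative form of
Hilbert's irreducibility theorem with a computation of Galois groups, a
lower bound for regulators and an upper bound for the number of fields of
bounded discriminant.

The shortest earlier route to their theorem that we know is due to
Levin~\cite{Le07}. For ${\ell>1}$ he obtained
${\gg X^{1/(\ell(n-1))}/\log X}$ fields whose class groups contain
${(\Z/\ell\Z)^{\lfloor n/2\rfloor}}$; see \cite{GL12,BG18,GL18} for
geometric forms of his method. Here too the quantitative irreducibility
theorem is needed, and the fields are told apart by means of a theorem of
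Dvornicich and Zannier~\cite{DZ94}.

In this note we give a short proof which needs none of these tools, and
which yields a larger exponent, independent of~$\ell$.

\begin{theorem}\label{tm}
For all integers ${n\ge3}$ and ${\ell\ge1}$ one can find ${c=c(n,\ell)>0}$
and ${X_0=X_0(n,\ell)>0}$ such that, whenever ${X>X_0}$, at least
$cX^{1/n}$ pairwise non-isomorphic number fields of degree~$n$ have
discriminant at most~$X$ in absolute value and an ideal class of exact
order~$\ell$.
\end{theorem}

Since ${1/n>\mu}$, this contains the theorem of Bilu and Luca.

\medskip

Our fields are defined by polynomials
$$
x(x-a_1)\cdots(x-a_{n-1})-p^m,
$$
where~$p$ is a prime and~$\ell$ divides~$m$. If~$\xi$ is a root, then the
${n-1}$ numbers ${\xi-a_i}$ generate $\ell$-th powers of ideals, and there
are too few units to account for all of them. This idea, with a general
$\ell$-th power in place of~$p^m$, belongs to Azuhata and
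Ichimura~\cite{AI84}, and it also underlies~\cite{Le07}. The use of power
residues to prove the independence of such numbers comes from
\cite{Ya70,AI84,Na85}. Keeping a prime power fixed while the other
parameters vary is a device of Ankeny and Chowla~\cite{AC55}, who applied
it to quadratic fields.

The simplification comes from letting the one prime~$p$ do all the work.
Its factorization in $\Q(\xi)$ proves that the polynomial is irreducible
and that each field occurs a bounded number of times, and the power
residues are taken modulo its prime divisors. We choose~$p$ in
Section~\ref{sprime}, count the fields in Section~\ref{ssuit} and find the
ideal class in Section~\ref{sclass}.

\subsection{Notations and Conventions}

The integers ${n\ge3}$ and ${\ell\ge1}$ are fixed throughout. We
write~$D_K$ for the discriminant of a number field~$K$. Besides the basic
properties of ideals and discriminants, we use three classical facts.
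\begin{itemize}
\item
There are infinitely many primes ${p\equiv1\pmod{2\ell}}$.
\item
(Ramsey~\cite{Ra30}) Let~$s$ be a positive integer. If the $2$-element
subsets of a set, sufficiently large in terms of~$s$ and~$\ell$, are
colored in~$\ell$ colors, then there are~$s$ elements all of whose pairs
have the same color.
\item
(Dirichlet) The unit group of a number field of degree~$n$ with~$2r_2$
non-real embeddings is the product of its group of roots of unity and a
free abelian group of rank ${n-1-r_2}$.
\end{itemize}

\section{A special prime}\label{sprime}

We need a few residues which lie in one class modulo $\ell$-th powers and
whose differences are $\ell$-th powers. Finding patterns of power residues
by a coloring argument goes back to Schur~\cite{Sc16}.

\begin{proposition}\label{pprime}
There exist a prime ${p>n}$, a homomorphism
${\chi\colon\F_p^\ast\to\Z/\ell\Z}$ and pairwise distinct
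${b_1,\ldots,b_{n-1}\in\F_p^\ast}$ such that
\begin{equation}\label{echi}
\chi(-1)=0,\qquad \chi(b_i)=1,\qquad \chi(b_i-b_j)=0\quad(i\ne j).
\end{equation}
\end{proposition}

\proof Take a large prime ${p\equiv1\pmod{2\ell}}$ and a primitive
root~$g$ modulo~$p$, and put ${\chi(g^e)=e\bmod\ell}$. Then
${\chi(-1)=0}$, because~$\ell$ divides ${(p-1)/2}$. Hence we may give each
$2$-element subset ${\{y,z\}}$ of~$\F_p$ the color ${\chi(y-z)}$. By
Ramsey's theorem, some set ${C\subset\F_p}$ of~$n\ell$ elements has all its
pairs of one color. Dividing~$C$ by the difference of two of its elements,
we make this color~$0$.

The set ${B=\chi^{-1}(1)}$ has ${(p-1)/\ell}$ elements. As~$u$ runs
over~$\F_p$, the average size of ${(C+u)\cap B}$ is
${|C|\,|B|/p=n(p-1)/p>n-1}$. So one of these intersections contains
${n-1}$ distinct elements ${b_1,\ldots,b_{n-1}}$, and they
satisfy~(\ref{echi}).\qed

\medskip

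We fix such $p$, $\chi$ and ${b_1,\ldots,b_{n-1}}$. They depend only on~$n$
and~$\ell$.

\section{Suitable polynomials}\label{ssuit}

Let~$k$ be a positive integer, and put ${Y=p^{k\ell}}$ and ${m=nk\ell}$, so
that ${Y^n=p^m}$.

\begin{definition}
A polynomial is {\it suitable} (for the given~$k$) if it has the form
$$
f(x)=(x-a_0)(x-a_1)\cdots(x-a_{n-1})-p^m,
$$
where ${a_0=0}$ and, for ${i=1,\ldots,n-1}$, the integer~$a_i$ lies in
${[0,Y/2]}$ and reduces to~$b_i$ modulo~$p$.
\end{definition}

Note that ${a_0,\ldots,a_{n-1}}$ are pairwise distinct modulo~$p$.

\begin{proposition}\label{pfield}
Let~$\xi$ be a root of a suitable polynomial~$f$, and put ${K=\Q(\xi)}$.
\begin{enumerate}
\item\label{iroots}
Every complex root~$z$ of~$f$ satisfies ${Y/2\le|z-a_i|\le3Y/2}$ for
${i=0,\ldots,n-1}$. In particular, ${Y/2\le|z|\le3Y/2}$.
\item\label{isplit}
The field~$K$ has degree~$n$, and ${(p)=\gerp_0\cdots\gerp_{n-1}}$ with
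distinct prime ideals~$\gerp_i$ such that ${(\xi-a_i)=\gerp_i^m}$.
\item\label{idisc}
We have ${|D_K|\le(3Y)^{n(n-1)}}$.
\item\label{iunits}
The unit group of~$K$ is generated by~$-1$ and at most ${n-2}$ other units.
\end{enumerate}
\end{proposition}

\proof The~$n$ numbers ${|z-a_i|}$ have product~$Y^n$, so the smallest is
at most~$Y$ and the largest is at least~$Y$. Any two of them differ by at
most~$Y/2$. This gives Part~\ref{iroots}.

Since ${Y/2>1}$, all conjugates of the algebraic integer ${\xi-a_i}$
exceed~$1$ in absolute value. Hence it is not a unit, and it has a prime
ideal divisor. By the relation
\begin{equation}\label{eprod}
(\xi-a_0)(\xi-a_1)\cdots(\xi-a_{n-1})=p^m,
\end{equation}
all such divisors lie above~$p$. None of them divides two of the factors,
because the~$a_i$ are distinct modulo~$p$. Thus~$K$, whose degree is at
most~$n$, has at least~$n$ primes above~$p$. It follows that the degree
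is~$n$, that~$p$ splits completely, and that each ${\xi-a_i}$ has exactly
one prime divisor~$\gerp_i$. Its exponent is~$m$ by~(\ref{eprod}). This
proves Part~\ref{isplit}.

Part~\ref{idisc} holds because~$D_K$ divides the discriminant of the
irreducible polynomial~$f$, any two roots of which are at distance at
most~$3Y$.

Finally, on the interval ${[0,Y/2]}$ we have ${f\le(Y/2)^n-Y^n<0}$. By
Rolle's theorem this interval contains all ${n-1}$ roots of~$f'$, so~$f$ is
strictly monotone on either side of it. Hence~$f$ has exactly one positive
root and at most one other real root. Since~$K$ has a real embedding, its
only roots of unity are~$\pm1$. Since ${n\ge3}$, it also has a non-real
embedding, and Part~\ref{iunits} follows from Dirichlet's theorem.\qed

\medskip

The next statement takes the place of Sprindzhuk's lemma
\cite[Proposition~4.2]{BL05} and, like that lemma, rests on estimating the
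norm of a difference.

\begin{proposition}\label{pmult}
For a given~$k$, at most~$7^nn$ suitable polynomials have a root in a given
field~$K$ of degree~$n$.
\end{proposition}

\proof A suitable polynomial is the minimal polynomial of each of its
roots, so it is enough to count the roots ${\xi\in K}$. By
Proposition~\ref{pfield}:\ref{isplit}, the ideal~$(\xi)$ is the $m$-th
power of a prime above~$p$, which leaves at most~$n$ possibilities for it.

Fix one root~$\xi$. Any root~$\xi'$ of a suitable polynomial with
${(\xi')=(\xi)}$ equals~$\eta\xi$ for some unit~$\eta$. By
Proposition~\ref{pfield}:\ref{iroots}, all conjugates of~$\eta$ have
absolute value at most~$3$. The difference of two distinct such units has
non-zero norm of absolute value at most~$6^n$, so it is not divisible
by~$7$. As the integers of~$K$ fall into~$7^n$ classes modulo~$7$, there
are at most~$7^n$ choices for~$\eta$.\qed

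\begin{theorem}\label{tcount}
There is ${c=c(n,\ell)>0}$ such that, for
${X>X_0:=(3p^{2\ell})^{n(n-1)}}$, suitable polynomials define at least
$cX^{1/n}$ pairwise non-isomorphic fields~$K$ of degree~$n$ with
${|D_K|\le X}$.
\end{theorem}

\proof Take the largest~$k$ for which ${Y=p^{k\ell}}$ satisfies
${(3Y)^{n(n-1)}\le X}$. Then ${Y\ge p^2}$ and
${3p^\ell Y>X^{1/(n(n-1))}}$. By Proposition~\ref{pfield}, every suitable
polynomial defines a field~$K$ of degree~$n$ with ${|D_K|\le X}$.

Each of ${a_1,\ldots,a_{n-1}}$ can be chosen in at least
${\lfloor Y/(2p)\rfloor\ge Y/(4p)}$ ways. Different choices give different
polynomials~$f$, because~$a_i$ is the only root of ${f+p^m}$ which reduces
to~$b_i$. By Proposition~\ref{pmult}, the number of non-isomorphic fields
is at least
$$
\frac1{7^nn}\left(\frac Y{4p}\right)^{n-1}\ge
\frac{X^{1/n}}{7^nn\,(12p^{\ell+1})^{n-1}}.\eqno\blacksquare
$$

\section{The class group corresponding to a suitable polynomial}
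\label{sclass}

Theorem~\ref{tm} follows from Theorem~\ref{tcount} and the next
proposition.

\begin{proposition}\label{pclass}
If~$\xi$ is a root of a suitable polynomial, then ${K=\Q(\xi)}$ has an
ideal class of exact order~$\ell$.
\end{proposition}

\proof Let ${1\le j\le n-1}$, and let~$v_j$ be the valuation at~$\gerp_j$.
Since~$p$ splits completely, ${v_j(p)=1}$ and the residue field
of~$\gerp_j$ is~$\F_p$. Hence
$$
\chi_j(\alpha):=\chi\left(\alpha p^{-v_j(\alpha)}\bmod\gerp_j\right)
$$
defines a homomorphism ${K^\ast\to\Z/\ell\Z}$, which vanishes at~$-1$ and
at~$p$. Modulo~$\gerp_j$ the number~$\xi$ reduces to~$b_j$.
So~(\ref{echi}) gives ${\chi_j(\xi)=1}$, and ${\chi_j(\xi-a_i)=0}$ for
${i\ne0,j}$. Applying~$\chi_j$ to~(\ref{eprod}), we find the remaining
value ${\chi_j(\xi-a_j)=-1}$. Thus, with the Kronecker
symbol~$\delta_{ij}$,
\begin{equation}\label{edual}
\chi_j(\xi-a_i)=-\delta_{ij}\qquad(1\le i,j\le n-1).
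\end{equation}

Let ${-1,\eta_1,\ldots,\eta_r}$ generate the unit group, where ${r\le n-2}$
by Proposition~\ref{pfield}:\ref{iunits}. Choose integers~$e_{sj}$
representing~$\chi_j(\eta_s)$. The system
\begin{equation}\label{esys}
e_{s1}c_1+\cdots+e_{s,n-1}c_{n-1}=0\qquad(s=1,\ldots,r)
\end{equation}
has more unknowns than equations, so it has an integer solution with
${\gcd(c_1,\ldots,c_{n-1})=1}$. The homomorphism
$$
\psi:=c_1\chi_1+\cdots+c_{n-1}\chi_{n-1}\colon K^\ast\to\Z/\ell\Z
$$
then vanishes on all units. By~(\ref{edual}) we have
${\psi(\xi-a_i)=-c_i}$. Since the~$c_i$ have greatest common divisor~$1$,
some product~$\beta$ of integer powers of ${\xi-a_1,\ldots,\xi-a_{n-1}}$
satisfies ${\psi(\beta)=1}$.

As ${(\xi-a_i)=\gerp_i^m}$ and~$\ell$ divides~$m$, we have
${(\beta)=\gera^\ell}$ for a fractional ideal~$\gera$. Suppose that
${\gera^\lambda=(\alpha)}$ is principal. Then
${\beta^\lambda=\eta\alpha^\ell}$ for some unit~$\eta$, and
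applying~$\psi$ gives ${\lambda\equiv0\pmod\ell}$. Hence the class
of~$\gera$ has exact order~$\ell$. This proves the proposition, and with it
Theorem~\ref{tm}.\qed

\section{Final remarks}

\begin{enumerate}
\item
The proof of Theorem~\ref{tcount} gives~$X_0$ and~$c$ explicitly in terms
of~$n$,~$\ell$ and~$p$, and the prime~$p$ can be found by a finite search.

\item
The class groups of our fields contain ${(\Z/\ell\Z)^{r_2}}$, where
${r_2=\lfloor(n-1)/2\rfloor}$. Indeed, we may take ${r=n-1-r_2}$, and then
the solutions of~(\ref{esys}) form a direct summand of~$\Z^{n-1}$ of rank
at least~$r_2$. From a basis of it we obtain homomorphisms
${\psi_1,\ldots,\psi_{r_2}}$ vanishing on the units, and numbers
${\beta_1,\ldots,\beta_{r_2}}$ with ${\psi_i(\beta_j)=\delta_{ij}}$ and
${(\beta_j)=\gera_j^\ell}$. As above, ${\prod_j\gera_j^{\lambda_j}}$ is
principal only if~$\ell$ divides every~$\lambda_j$.

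\item
Neither Theorem~\ref{tm} nor \cite[Theorem~1.1]{BL05} prescribes the
signature, and the two proofs produce different fields. Those
of~\cite{BL05} are totally real, while ours have one or two real
embeddings. Our argument needs a unit rank smaller than ${n-1}$, so it does
not apply to totally real fields.
\end{enumerate}

\end{document}
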